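\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\gD}{\mathrel{\mathcal{D}}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\lex}{<_{\mathrm{lex}}}
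\newcommand{\lexeq}{\leq_{\mathrm{lex}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Clo}{Clo}
\DeclareMathOperator{\Con}{Con}

\title{The Lattice of Varieties of Skew Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The lattice of all varieties of skew lattices is Arguesian, and hence modular. It contains a copy of the lattice of group varieties, so it is not distributive. Every finite skew lattice is finitely related, and every subvariety of the variety it generates is again generated by a finite algebra. We also answer a question of Kinyon and Leech: the join of the varieties of normal and conormal skew lattices consists of the order-closed, strictly categorical skew lattices.
\end{abstract}

\maketitle

\section{Introduction and Background}
\label{sec:intro}

Two associative, idempotent operations $\lor$ and $\land$ on a set $S$ make $\bS=(S;\lor,\land)$ a \defn{skew lattice} when they are linked by the absorption laws
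\[
x\land(x\lor y)=(y\lor x)\land x=x\lor(x\land y)=(y\land x)\lor x=x\,.
\]
These axioms are unchanged if the two operations are interchanged, or if both are reversed. We write $x\preceq y$ if $x\land y\land x=x$, which is equivalent to $y\lor x\lor y=y$. We write $x\leq y$ if $x\land y=x=y\land x$, which is equivalent to $x\lor y=y=y\lor x$. These relations are the \defn{natural preorder} and the \defn{natural partial order}. Green's relation $\DDD$ holds between $x$ and $y$ when $x\preceq y\preceq x$.

The structure theory we need is due to Leech \cite{L89}. By his First Decomposition Theorem, \emph{$\DDD$ is the least congruence whose quotient is a lattice, and each $\DDD$-class is a rectangular subalgebra}: it satisfies $x\land y\land z=x\land z$ and $x\lor y=y\land x$. The preorder $\preceq$ is the preimage of the order of $\bS/\DDD$. Both $(S;\land)$ and $(S;\lor)$ are regular bands, a fact that we use in the form
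\begin{equation}
\label{eq:reg}
w\succeq x,y\ \Rightarrow\ x\land w\land y=x\land y\,,
\qquad
w\preceq x,y\ \Rightarrow\ x\lor w\lor y=x\lor y\,.
\end{equation}
A skew lattice is \defn{left-handed} if it satisfies $x\land y\land x=x\land y$ and $x\lor y\lor x=y\lor x$, and \defn{right-handed} if it satisfies the reversed identities. In the left-handed case,
\begin{equation}
\label{eq:lh}
x\land y\leq x\,,\qquad x\lor y\geq y\,,\qquad\text{and}\qquad
x\preceq y\ \Rightarrow\ x\land y=x\ \ \&\ \ x\lor y=y\,.
\end{equation}
By the Second Decomposition Theorem, \emph{every skew lattice is a subdirect product of a left-handed and a right-handed one}.

Much of the subject concerns particular varieties, such as the normal \cite{L92}, the categorical and strictly categorical \cite{KL,L93}, and the distributive skew lattices \cite{KLP}. Kinyon and Leech end \cite{KL} with a question about the join of two such varieties. This paper is about the lattice formed by \emph{all} varieties of skew lattices. We know of no earlier result giving a nontrivial identity that holds in it.

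For neighboring classes of algebras the corresponding questions have well-known answers. The varieties of lattices form a distributive lattice. So do the varieties of bands, by work of Biryukov, Fennemore and Gerhard (see \cite{Ger}). The lattice of semigroup varieties satisfies no nontrivial identity \cite{BN}, while for completely regular semigroups it is Arguesian, by theorems of Pastijn \cite{P90,P91} and Petrich and Reilly \cite{PR}.

There are parallel questions for finite algebras. A variety is \defn{finitely generated} if it is the variety $\Var(\mathbf{A})$ generated by a finite algebra $\mathbf{A}$. J\'onsson \cite{J67} proved that a finitely generated variety of lattices has only finitely many subvarieties. Aichinger and Mayr \cite{AM} proved that all subvarieties of $\Var(\mathbf{A})$ are finitely generated whenever $\mathbf{A}$ has an edge term, as groups and lattices do. Under the same hypothesis, Aichinger, Mayr and McKenzie \cite{AMM} proved that $\mathbf{A}$ is \defn{finitely related}: for some $k$, every operation on $A$ that preserves all subalgebras of $\mathbf{A}^k$ is a term operation.

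The general theorems do not reach skew lattices. Any set becomes a skew lattice under $x\land y=x$ and $x\lor y=y$. All its term operations are then projections and all its equivalence relations are congruences. Thus skew lattices have no edge term, and their congruence lattices satisfy no nontrivial identity. Nevertheless, we prove the following.
\begin{enumerate}[label=\alph*)]
\item \emph{The lattice of all varieties of skew lattices is Arguesian} (Theorem \ref{thm:arguesian}).
\item \emph{If $\bS$ is a finite skew lattice, then every subvariety of $\Var(\bS)$ is finitely generated, and $\bS$ is finitely related} (Theorems \ref{thm:acc} and \ref{thm:related}).
\item \emph{The lattice of group varieties embeds in the lattice of varieties of strictly categorical skew lattices} (Theorem \ref{thm:groups}). So (a) cannot be improved to distributivity. Nor can (b) be improved to J\'onsson's conclusion (Example \ref{ex:infinite}).
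\item \emph{The order-closed, strictly categorical skew lattices form the join of the varieties of normal and conormal skew lattices} (Theorem \ref{thm:join}). This answers the question in \cite{KL}.
\end{enumerate}

As in Pastijn's work \cite{P91}, we obtain the Arguesian law from permuting fully invariant congruences. For (b) we adapt the method of forks and well-quasi-orders from \cite{AM,AMM}. The new ingredient, on which (a), (b) and (c) all depend, is that a skew lattice term can be inverted by polynomials on the whole $\DDD$-class of any of its values. We begin with this.

\section{Inverting terms}
\label{sec:invert}

In the following lemma and its proof, juxtaposition denotes $\land$.

\begin{lemma}
\label{lem:invert}
Given elements $a,b$ of a skew lattice $\bS$, set
\[
a'=(bab)\lor a\lor(bab)\,,\qquad b'=(aba)\lor b\lor(aba)\,,
\]
and define unary polynomials
\[
u(p)=(pb')\lor a\lor(pb')\,,\qquad v(p)=(a'p)\lor b\lor(a'p)\,.
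\]
Then:
\begin{enumerate}[label=\emph{\roman*)}]
\item $u(ab)=a$ and $v(ab)=b$;
\item $u(p)\land v(p)=p$ for all $p\gD ab$.
\end{enumerate}
The dual statement holds for $a\lor b$.
\end{lemma}
\begin{proof}
Note that $a'\gD a$, $b'\gD b$, $a'\geq bab$ and $b'\geq aba$. By \eqref{eq:reg},
\[
(ab)b'=(aba)bb'=(aba)b'=aba\leq a
\quad\text{and}\quad
a'(ab)=a'a(bab)=a'(bab)=bab\leq b\,.
\]
This gives (i).

Let $M$ be the $\DDD$-class of $ab$, and let $p\in M$. Put $y=pb'$, $z=a'p$, $u=u(p)$ and $v=v(p)$. Then $u\gD a$, $v\gD b$, $u\geq y$ and $v\geq z$, while $y$, $z$ and $uv$ lie in $M$. Since $p\preceq a',b'$, we have $yp=p=pz$. Using \eqref{eq:reg} twice in each line, we get
\begin{align*}
uvz&=uz=ua'p=up=uyp=yp=p\,,\\
yuv&=yv=pb'v=pv=pzv=pz=p\,.
\end{align*}
Hence $p=pp=(uv)(zy)(uv)$. This equals $uv$ because $M$ is rectangular.
\end{proof}

Polynomials preserve congruences, so we obtain:

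\begin{corollary}
\label{cor:perfect}
Let $\theta\subseteq\DDD$ be a congruence on a skew lattice, and let $\circ$ be either operation. If $p\mathrel{\theta}a\circ b$, then $p=p_1\circ p_2$ for some $p_1\mathrel{\theta}a$ and $p_2\mathrel{\theta}b$.
\end{corollary}

In other words, the setwise meet or join of two $\theta$-classes is an entire $\theta$-class. In semigroup theory such congruences are called \emph{perfect}, following Wagner.

We also need a version of the lemma for arbitrary terms. Let $\bx=(x_1,\ldots,x_n)$. By giving each occurrence of a variable its own name, we can write any term $t(\bx)$ as
\begin{equation}
\label{eq:linear}
t(\bx)=T(x_{i_1},\ldots,x_{i_\ell})\,,
\end{equation}
where $T$ is a term in which each of $\ell$ variables occurs exactly once.

\begin{proposition}
\label{prp:invert}
For $t$ as in \eqref{eq:linear}, there are terms $u_1(\bx,y),\ldots,u_\ell(\bx,y)$ such that in every skew lattice:
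\begin{enumerate}[label=\emph{\roman*)}]
\item $u_j(\bx,t(\bx))=x_{i_j}$ for $1\leq j\leq\ell$;
\item $T(u_1(\bx,y),\ldots,u_\ell(\bx,y))=y$ whenever $y\gD t(\bx)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $t$. If $t$ is a variable, take $u_1=y$. Let $t=t_1\circ t_2$, and let $u(\bx,y)$ and $v(\bx,y)$ be the terms given by Lemma \ref{lem:invert} or its dual, with $a=t_1(\bx)$ and $b=t_2(\bx)$. Substitute $u$ for $y$ in the terms already found for $t_1$, substitute $v$ for $y$ in those found for $t_2$, and concatenate the two lists.

If $y=t(\bx)$, then $u=t_1(\bx)$ and $v=t_2(\bx)$, so (i) follows from the induction hypothesis. If $y\gD t(\bx)$, then $u\gD t_1(\bx)$ and $v\gD t_2(\bx)$, since $\DDD$ is a congruence. By the induction hypothesis the left side of (ii) is then $u\circ v$, which is $y$.
\end{proof}

\section{The Arguesian law}
\label{sec:arguesian}

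Let $\bF$ be the free skew lattice on a countably infinite set. The identities of a variety $\VV$ form a congruence $\theta_\VV$ on $\bF$ that is \defn{fully invariant}, that is, preserved by all endomorphisms. The fully invariant congruences form a sublattice of the congruence lattice $\Con\bF$, and $\VV\mapsto\theta_\VV$ is a dual isomorphism onto this sublattice. The variety of lattices corresponds to $\DDD$.

Our first lemma separates the part of a congruence below $\DDD$ from the part above it. This decomposition is known (see Laslo and Leech \cite{LL}), and we include the short proof. For an element $c$ of a skew lattice, put
\[
\pi_c(x)=(x\land c\land x)\lor c\lor(x\land c\land x)\,.
\]
Then $\pi_c(x)\gD c$ for all $x$, and $\pi_c(x)=x$ if $x\gD c$.

\begin{lemma}
\label{lem:neutral}
For any skew lattice $\bS$, the map $\theta\mapsto(\theta\cap\DDD,\ \theta\lor\DDD)$ is a lattice embedding of $\Con\bS$ in $\Con\bS\times\Con\bS$.
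\end{lemma}
\begin{proof}
The congruence $\theta\lor\DDD$ is the kernel of the map from $\bS$ onto the maximal lattice image of $\bS/\theta$. Thus
\begin{equation}
\label{eq:joinD}
(p,q)\in\theta\lor\DDD\quad\Leftrightarrow\quad
p\mathrel{\theta}p\land q\land p\ \ \text{and}\ \ q\mathrel{\theta}q\land p\land q\,.
\end{equation}
It follows that $\theta\mapsto\theta\lor\DDD$ preserves intersections as well as joins.

Suppose that $(p,q)\in(\alpha\lor\beta)\cap\DDD$. Some finite sequence leads from $p$ to $q$ with each step in $\alpha$ or in $\beta$. Applying $\pi_p$ gives such a sequence that stays within one $\DDD$-class. Hence $\theta\mapsto\theta\cap\DDD$ preserves joins as well as intersections.

Finally, let $\theta$ and $\theta'$ have the same image, and let $p\mathrel{\theta}q$. The pair $(p\land q\land p,\ q\land p\land q)$ lies in $\theta\cap\DDD$, and hence in $\theta'$. Since $(p,q)\in\theta'\lor\DDD$, \eqref{eq:joinD} now gives $p\mathrel{\theta'}q$. By symmetry $\theta=\theta'$.
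\end{proof}

\begin{lemma}
\label{lem:permute}
Any two fully invariant congruences $\alpha,\beta\subseteq\DDD$ on $\bF$ permute.
\end{lemma}
\begin{proof}
We show that $p\mathrel{\alpha}q\mathrel{\beta}r$ implies $p\mathrel{\beta}s\mathrel{\alpha}r$ for some $s$. The proof is by induction on the length of a term representing $q$, for all $p$ and $r$ at once.

Suppose that $q$ is a free generator. Let $\varepsilon$ be the endomorphism that sends $q$ to $p$ and fixes the other generators, and put $s=\varepsilon(r)$. Each generator is $\alpha$-related to its image, so $s\mathrel{\alpha}r$. By full invariance, $p=\varepsilon(q)\mathrel{\beta}\varepsilon(r)=s$.

Now let $q=q_1\circ q_2$, where $q_1$ and $q_2$ are represented by shorter terms. By Corollary \ref{cor:perfect}, $p=p_1\circ p_2$ and $r=r_1\circ r_2$, where $p_i\mathrel{\alpha}q_i\mathrel{\beta}r_i$ for $i=1,2$. By induction there are $s_i$ with $p_i\mathrel{\beta}s_i\mathrel{\alpha}r_i$. Take $s=s_1\circ s_2$.
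\end{proof}

The \defn{Arguesian law} is the lattice identity that expresses Desargues' theorem. It follows from distributivity and implies modularity. J\'onsson proved that it holds in every lattice of pairwise permuting equivalence relations \cite{J53}, and that the dual of an Arguesian lattice is Arguesian \cite{J72}.

\begin{theorem}
\label{thm:arguesian}
The lattice of all varieties of skew lattices is Arguesian. In particular, it is modular.
\end{theorem}
\begin{proof}
Since $\DDD$ is fully invariant, Lemma \ref{lem:neutral} embeds the lattice of fully invariant congruences on $\bF$ in a product of two lattices. One consists of the fully invariant congruences below $\DDD$, and is Arguesian by Lemma \ref{lem:permute}. The other consists of those above $\DDD$. It embeds in the congruence lattice of the lattice $\bF/\DDD$, and so it is distributive. Thus the fully invariant congruences form an Arguesian lattice, and the lattice of varieties is its dual.
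\end{proof}

The two lemmas also describe the identities of an intersection. The hypothesis on $\VV$ below holds, for instance, for the varieties of normal, categorical and strictly categorical skew lattices.

\begin{corollary}
\label{cor:interpolate}
Let $\VV$ and $\WW$ be varieties of skew lattices, with $\VV$ containing all lattices. An identity $p=r$ holds in $\VV\cap\WW$ if and only if there is a term $q$ such that $p=q$ holds in $\VV$ and $q=r$ holds in $\WW$.
\end{corollary}
\begin{proof}
We must show that $\alpha=\theta_\VV\subseteq\DDD$ permutes with $\beta=\theta_\WW$. If $p\mathrel{\alpha}q\mathrel{\beta}r$, then
\[
p=\pi_q(p)\mathrel{\beta}\pi_r(p)\mathrel{\alpha}\pi_r(q)\mathrel{(\beta\cap\DDD)}\pi_r(r)=r\,.
\]
By Lemma \ref{lem:permute} the last two relations can be interchanged. Hence $p\mathrel{\beta}s\mathrel{\alpha}r$ for some $s$.
\end{proof}

\section{Finite skew lattices}
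\label{sec:finite}

Throughout this section $\bS$ is a finite skew lattice. Fix an arbitrary linear order on $S$, and let $\lex$ be the resulting lexicographic order on each $S^n$. Write $[n]=\{1,\ldots,n\}$. For $\sigma:[n]\to[m]$ and $\bc\in S^m$, put $\bc\sigma=(c_{\sigma(1)},\ldots,c_{\sigma(n)})$. If $g$ is an $n$-ary operation on $S$, then $g^\sigma$ denotes the $m$-ary operation $\bc\mapsto g(\bc\sigma)$.

A \defn{marked tuple} is a pair $(\ba,i)$ with $\ba\in S^m$ and $i\in[m]$ for some $m$. Given another one $(\bb,j)$ with $\bb\in S^n$, write $(\ba,i)\sqsubseteq(\bb,j)$ if some $\sigma:[n]\to[m]$ satisfies
\[
\ba\sigma=\bb\,,\qquad\sigma(j)=i\,,\qquad\text{and}\qquad\bc\sigma\lex\bb\ \text{ for all }\bc\lex\ba\,.
\]
The next lemma is a marked version of \cite[Lemmas 3.2 and 3.4]{AMM}. It rests on Higman's lemma \cite{H52}: in any infinite sequence of words over a finite alphabet, some word is a subsequence of a later one.

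\begin{lemma}
\label{lem:wqo}
Every infinite sequence of marked tuples has a member $(\ba,i)$ and a later member $(\bb,j)$ with $(\ba,i)\sqsubseteq(\bb,j)$.
\end{lemma}
\begin{proof}
Passing to a subsequence, we may assume that all the tuples have the same set of entries. Encode $(\ba,i)$ by the word whose $k$th letter records three things: the entry $a_k$, whether $k$ is the first position at which this entry occurs, and whether $k=i$. Higman's lemma gives a member $(\ba,i)$ of length $m$, a later member $(\bb,j)$ of length $n$, and a strictly increasing map $h:[m]\to[n]$ that preserves these letters. In particular $h(i)=j$, and $h$ sends first occurrences to first occurrences.

Put $\sigma(h(k))=k$. For $l$ outside the image of $h$, let $\sigma(l)$ be the first position of $b_l$ in $\ba$. Then $\ba\sigma=\bb$, $\sigma(j)=i$, and $h(\sigma(l))\leq l$ for all $l$. Suppose that $\bc\lex\ba$, the first difference being at position $k$. If $l<h(k)$, then $\sigma(l)<k$. So $\bc\sigma$ and $\bb$ first differ at position $h(k)$, where their entries are $c_k$ and $a_k$. Hence $\bc\sigma\lex\bb$.
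\end{proof}

A \defn{system} $K$ consists of sets $K_{n,i}$ of $n$-ary operations on $S$, for $1\leq i\leq n$, such that $g\in K_{n,j}$ implies $g^\sigma\in K_{m,\sigma(j)}$ for every $\sigma:[n]\to[m]$. Let $\ba\in S^n$, $i\in[n]$ and $s\in S$. We call $(\ba,i,s)$ a \defn{fork} of $K$ if some $g\in K_{n,i}$ satisfies
\[
g(\bc)=c_i\ \text{ for all }\bc\lex\ba\,,\qquad\text{and}\qquad g(\ba)=s\,.
\]
Let $\Phi(K)$ be the set of forks of $K$. The forks in \cite{AM,AMM} compare two arbitrary operations, and an edge term is used to exploit them. Ours compare an operation with a projection, and Proposition \ref{prp:invert} takes the place of the edge term.

\begin{lemma}
\label{lem:stable}
If $K^1\supseteq K^2\supseteq\cdots$ are systems, then the sets $\Phi(K^k)$ are eventually constant.
\end{lemma}
\begin{proof}
Otherwise, for infinitely many $k$ we can choose a fork in $\Phi(K^k)\setminus\Phi(K^{k+1})$. We may assume that all the chosen forks have the same last entry $s$. By Lemma \ref{lem:wqo}, there are $k<l$ whose forks $(\ba,i,s)$ and $(\bb,j,s)$ satisfy $(\ba,i)\sqsubseteq(\bb,j)$, say by means of $\sigma$. Let $g$ witness that $(\bb,j,s)\in\Phi(K^l)$. Then $g^\sigma(\ba)=s$, and for $\bc\lex\ba$ we have $g^\sigma(\bc)=g(\bc\sigma)=c_{\sigma(j)}=c_i$. Thus $(\ba,i,s)\in\Phi(K^l)\subseteq\Phi(K^{k+1})$, a contradiction.
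\end{proof}

The $n$-ary operations on $S$ form the skew lattice $\bS^{S^n}$, in which $\DDD$ is computed pointwise. The projections $x_1,\ldots,x_n$ generate the subalgebra $\Clo_n$ of term operations, which is the free algebra of rank $n$ in $\Var(\bS)$. We use the same symbol for a term and the operation it induces.

\begin{lemma}
\label{lem:step}
Let $K$ and $K'$ be systems with $\Phi(K)\subseteq\Phi(K')$, and let $t$, $T$ and $u_j$ be as in Proposition \ref{prp:invert}. Let $f$ be an $n$-ary operation on $S$ such that $f\gD t$ and $u_j(\bx,f)\in K_{n,i_j}$ for all $j$. If $f$ agrees with $t$ at all $\bc\lex\ba$, then there are $h_j\in K'_{n,i_j}$ such that $f$ agrees with $T(h_1,\ldots,h_\ell)$ at all $\bc\lexeq\ba$.
\end{lemma}
\begin{proof}
Put $g_j=u_j(\bx,f)$. For $\bc\lex\ba$, Proposition \ref{prp:invert}(i) gives $g_j(\bc)=u_j(\bc,t(\bc))=c_{i_j}$. So $(\ba,i_j,g_j(\ba))$ is a fork of $K$, and hence of $K'$. A witness $h_j\in K'_{n,i_j}$ agrees with $g_j$ at all $\bc\lexeq\ba$. The claim follows because $T(g_1,\ldots,g_\ell)=f$ by Proposition \ref{prp:invert}(ii).
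\end{proof}

\begin{theorem}
\label{thm:acc}
Let $\bS$ be a finite skew lattice. Then:
\begin{enumerate}[label=\emph{\roman*)}]
\item $\Var(\bS)$ has no infinite strictly ascending chain of subvarieties;
\item Every subvariety of $\Var(\bS)$ is finitely generated;
\item $\Var(\bS)$ has at most countably many subvarieties.
\end{enumerate}
\end{theorem}
\begin{proof}
For a subvariety $\WW$, let $K^\WW_{n,i}$ be the set of all $g\in\Clo_n$ such that $g\gD x_i$ and the identity $g=x_i$ holds in $\WW$. This defines a system $K^\WW$, which decreases as $\WW$ increases.

Every lattice in $\Var(\bS)$ lies in $\Var(\bS/\DDD)$. Indeed, if $p=q$ holds in $\bS/\DDD$, then $p\land q\land p=p$ and $q\land p\land q=q$ hold in $\bS$, and in a lattice these imply $p=q$. So by J\'onsson's theorem \cite{J67}, $\Var(\bS)$ contains only finitely many varieties of lattices. In view of this and Lemma \ref{lem:stable}, part (i) reduces to the following claim: \emph{if subvarieties $\WW\subseteq\WW'$ contain the same lattices and $\Phi(K^\WW)=\Phi(K^{\WW'})$, then $\WW=\WW'$.}

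Fix $n$, and let $\theta\supseteq\theta'$ be the congruences on $\Clo_n$ given by the identities of $\WW$ and $\WW'$. Since the two varieties contain the same lattices, $\theta\lor\DDD=\theta'\lor\DDD$. Let $(f,t_0)\in\theta\cap\DDD$, and let $E$ be the $(\theta'\cap\DDD)$-class of $t_0$. We show that $f\in E$.

Suppose that some $t\in E$ agrees with $f$ at all $\bc\lex\ba$. This is vacuously true when $\ba$ is the least tuple. We have $(f,t)\in\theta\cap\DDD$, so $u_j(\bx,f)$ is $(\theta\cap\DDD)$-related to $u_j(\bx,t)=x_{i_j}$. That is, $u_j(\bx,f)\in K^\WW_{n,i_j}$. By Lemma \ref{lem:step}, there are $h_j\in K^{\WW'}_{n,i_j}$ such that $t'=T(h_1,\ldots,h_\ell)$ agrees with $f$ at all $\bc\lexeq\ba$. Since $(h_j,x_{i_j})\in\theta'\cap\DDD$ for all $j$, we have $t'\in E$. Running through $S^n$ in order, we arrive at a member of $E$ that agrees with $f$ everywhere.

Thus $\theta\cap\DDD=\theta'\cap\DDD$, and $\theta=\theta'$ by Lemma \ref{lem:neutral}. As $n$ was arbitrary, this proves the claim and (i).

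The free algebras of finite rank in a subvariety $\WW$ are finite. The varieties they generate form an ascending chain with join $\WW$, so (ii) follows from (i). Part (iii) follows from (ii), as there are only countably many finite skew lattices up to isomorphism.
\end{proof}

For the second application we use the Baker--Pixley theorem \cite{BP} in the case of lattices: an operation on a finite lattice $\mathbf{L}$ that preserves every sublattice of $\mathbf{L}^2$ is a term operation.

\begin{theorem}
\label{thm:related}
Every finite skew lattice is finitely related.
\end{theorem}
\begin{proof}
Let $C_k$ be the set of operations on $S$ that preserve all subalgebras of $\bS^k$. Each $C_k$ contains the term operations and is closed under composition, and $C_k\supseteq C_{k+1}$. If $k\geq|S|^n$, then an $n$-ary member of $C_k$ preserves the subalgebra $\Clo_n$ of $\bS^{S^n}$. Applying it to the projections shows that it lies in $\Clo_n$.

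Define systems by letting $K^k_{n,i}$ be the set of $n$-ary members of $C_k$, and $K'_{n,i}=\Clo_n$. Each fork involves a single arity, so $\bigcap_k\Phi(K^k)=\Phi(K')$. By Lemma \ref{lem:stable}, we can fix $k\geq2$ with $\Phi(K^k)=\Phi(K')$.

Let $f\in C_k$ be $n$-ary. It preserves $\DDD$, and it preserves the preimage in $\bS^2$ of every sublattice of $(\bS/\DDD)^2$. By the Baker--Pixley theorem it induces a term operation on $\bS/\DDD$. Hence $f\gD t$ for some $t\in\Clo_n$.

Suppose that such a $t$ agrees with $f$ at all $\bc\lex\ba$. Each $u_j(\bx,f)$ lies in $C_k$, so Lemma \ref{lem:step} gives $t'\in\Clo_n$ that agrees with $f$ at all $\bc\lexeq\ba$. Put $t''=\pi_t(t')\in\Clo_n$. Then $t''\gD t\gD f$. Since $\pi_t(f)=f$, the operation $t''$ also agrees with $f$ at all $\bc\lexeq\ba$. Running through $S^n$ in order, we conclude that $f\in\Clo_n$.
\end{proof}

\section{Varieties of groups}
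\label{sec:groups}

By \cite[Theorem 4.2 and Corollary 4.3]{KL}, the \defn{strictly categorical} skew lattices form a variety, and they are characterized by the implication
\begin{equation}
\label{eq:strict}
x\geq y\geq z\quad\&\quad x\geq y'\geq z\quad\&\quad y\gD y'\quad\Rightarrow\quad y=y'\,.
\end{equation}
This variety contains all \defn{primitive} skew lattices, meaning those with two $\DDD$-classes. We now use primitive skew lattices to find the limits of Theorems \ref{thm:arguesian} and \ref{thm:acc}. The construction is an instance of Leech's description of these algebras by cosets and coset bijections \cite{L93}, and it resembles that of Rees matrix semigroups.

Let $G$ be a group, let $I$ and $J$ be disjoint nonempty sets, and let $Q=(q_{ij})$ be an $I\times J$ matrix over $G$. The algebra $\bP(G,Q)$ has an upper class $I\times G$ and a lower class $J\times G$. Within either class, $x\land y=x$ and $x\lor y=y$. For an upper element $a=(i,g)$ and a lower element $b=(j,h)$,
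\begin{equation}
\label{eq:prim}
a\land b=(j,gq_{ij})\,,\qquad a\lor b=(i,hq_{ij}^{-1})\,,\qquad b\land a=b\,,\qquad b\lor a=a\,.
\end{equation}
This is a left-handed primitive skew lattice. Indeed, if $x$ is lower or if $x,y,z$ are all upper, then both bracketings of $x\land y\land z$ equal $x$. Otherwise both equal $x\land b$, where $b$ is the first lower factor. Associativity of $\lor$ is similar, and absorption is immediate from \eqref{eq:prim}.

For a variety of groups $\GG$, let $\PP(\GG)$ be the variety generated by all $\bP(G,Q)$ with $G\in\GG$. Its members are strictly categorical.

To compute with terms, fix a finite set $X$ of variables. An evaluation in $\bP(G,Q)$ assigns to each $x\in X$ a pair $(\iota_x,g_x)$. Its \defn{pattern} is the set $U\subseteq X$ of variables that receive upper values. Let $\Gamma_U$ be the complete bipartite graph with parts $U$ and $X\setminus U$, and let $F_U$ be the free group on symbols $e_{xy}$, where $x\in U$ and $y\in X\setminus U$. A walk in $\Gamma_U$ has a \defn{label} in $F_U$, to which a step from $x$ to $y$ contributes $e_{xy}$ and a step from $y$ to $x$ contributes $e_{xy}^{-1}$.

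An evaluation of pattern $U$ determines a homomorphism $w\mapsto\overline{w}$ from $F_U$ to $G$ by $\overline{e_{xy}}=q_{\iota_x\iota_y}$. Every homomorphism from $F_U$ to $G$ arises in this way for a suitable $Q$, with the indices $\iota_x$ distinct and the elements $g_x$ arbitrary.

\begin{lemma}
\label{lem:walk}
For each term $t$ in $X$ and each $U\subseteq X$, there is a walk in $\Gamma_U$ from a variable $\lambda(t)$ to a variable $\rho_U(t)$, with label $w_U(t)$, such that $t$ has the value
\[
\bigl(\iota_{\rho_U(t)},\ g_{\lambda(t)}\,\overline{w_U(t)}\,\bigr)
\]
under every evaluation of pattern $U$. The variable $\lambda(t)$ does not depend on $U$.
\end{lemma}
\begin{proof}
For a variable, use the walk of length zero. Suppose that walks have been found for $s$ and $t$. If $\rho_U(s)\in U$ and $\rho_U(t)\notin U$, then by \eqref{eq:prim} a walk for $s\land t$ is that of $s$ followed by a step to $\rho_U(t)$. Likewise, a walk for $s\lor t$ is that of $t$ followed by a step to $\rho_U(s)$. In all other cases, use the walk of $s$ for $s\land t$ and that of $t$ for $s\lor t$. In every case $\lambda(s\land t)=\lambda(s)$ and $\lambda(s\lor t)=\lambda(t)$.
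\end{proof}

Conversely, a closed walk can be realized in one pattern without disturbing the others.

\begin{lemma}
\label{lem:local}
Let $w$ be the label of a closed walk at $x$ in $\Gamma_U$. There is a term $h_{U,x,w}$ in $X$ whose value is $(\iota_x,g_x\overline{w})$ under every evaluation of pattern $U$, and $(\iota_x,g_x)$ under every other evaluation.
\end{lemma}
\begin{proof}
If the walk has length zero, take $x$. Otherwise $U$ and $X\setminus U$ are both nonempty. Let $a$ be the meet of the variables in $U$ and let $b$ be the join of the other variables, each taken in any order. Start with the term $z=x\land a$ if $x\in U$, and with $z=b\lor x$ if $x\notin U$. Follow the walk, and at each step into a vertex $y$ replace $z$ by
\[
(y\land a)\lor z\quad\text{if }y\in U\,,\qquad\qquad z\land(b\lor y)\quad\text{if }y\notin U\,.
\]
At the end, let $h_{U,x,w}$ be $x\lor z$ if $x\in U$, and $z\land x$ if $x\notin U$.

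Under an evaluation of pattern $U$, we have $y\land a=y$ for $y\in U$ and $b\lor y=y$ for $y\notin U$. So $z$ starts at $(\iota_x,g_x)$, and by \eqref{eq:prim} it ends at $(\iota_x,g_x\overline{w})$. The final operation leaves this value unchanged.

Under any other evaluation, $a$ is lower or $b$ is upper, so $a\preceq b$. Always $y\land a\gD a$ for $y\in U$ and $b\lor y\gD b$ for $y\notin U$. Thus the initial value of $z$ satisfies $a\preceq z\preceq b$, and by \eqref{eq:lh} no step changes it. The term therefore has the value $x\lor(x\land a)=x$ or $(b\lor x)\land x=x$.
\end{proof}

In particular,
\begin{equation}
\label{eq:law}
h_{U,x,w}=x\ \text{ holds in }\PP(\GG)\quad\Leftrightarrow\quad w\text{ is a law of }\GG\,.
\end{equation}
We will twice use the case $U=\{x,x'\}$ and $X\setminus U=\{y_0,\ldots,y_r\}$. Here the closed walk $x,y_0,x',y_k,x$ has the label
\begin{equation}
\label{eq:ck}
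c_k=e_{xy_0}\,e_{x'y_0}^{-1}\,e_{x'y_k}\,e_{xy_k}^{-1}\qquad(1\leq k\leq r)\,.
\end{equation}

\begin{theorem}
\label{thm:groups}
The map $\GG\mapsto\PP(\GG)$ is a lattice embedding of the lattice of group varieties in the lattice of varieties of left-handed, strictly categorical skew lattices.
\end{theorem}
\begin{proof}
Let $v$ be a group word in $r$ variables. The word $v(c_1,\ldots,c_r)$ is a substitution instance of $v$. We recover $v$ from it by setting all symbols other than $e_{x'y_1},\ldots,e_{x'y_r}$ equal to $1$. So the two words are laws of the same groups, and by \eqref{eq:law} the map is injective.

By Lemma \ref{lem:walk}, an identity $s=t$ holds in $\PP(\GG)$ if and only if, for every $U$,
\begin{equation}
\label{eq:test}
\rho_U(s)=\rho_U(t)\qquad\text{and}\qquad g_{\lambda(s)}w_U(s)=g_{\lambda(t)}w_U(t)\ \text{ holds in }\GG\,.
\end{equation}
Here the $g_x$ and the $e_{xy}$ are read as independent group variables. A group identity holds in $\GG\lor\HH$ exactly when it holds in both $\GG$ and $\HH$. Hence $\PP(\GG\lor\HH)=\PP(\GG)\lor\PP(\HH)$.

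For meets, put $\WW=\PP(\GG)\cap\PP(\HH)$. Clearly $\PP(\GG\cap\HH)\subseteq\WW$. We must show that every identity of $\PP(\GG\cap\HH)$ holds in $\WW$.

First consider an identity $f=x$ of $\PP(\GG\cap\HH)$, where $x$ is a variable. By \eqref{eq:test}, $\rho_U(f)=x$ for all $U$. The graph $\Gamma_X$ has no edges, so also $\lambda(f)=\rho_X(f)=x$. Thus each $w_U(f)$ is the label of a closed walk at $x$, and it is a law of $\GG\cap\HH$. The verbal subgroup of $F_U$ for $\GG\cap\HH$ is the product of those for $\GG$ and $\HH$. So
\[
w_U(f)=w_U'w_U''\,,
\]
where $w_U'$ is a law of $\GG$ and $w_U''$ is a law of $\HH$. The labels of closed walks at $x$ form a retract of $F_U$. This is trivial if $\Gamma_U$ has no edges. Otherwise, choose for each vertex $y$ the label $p_y$ of a walk from $x$ to $y$, with $p_x=1$, and send $e_{yy'}$ to $p_ye_{yy'}p_{y'}^{-1}$. Endomorphisms send laws to laws. After applying the retraction, we may therefore assume that $w_U'$ and $w_U''$ are labels of closed walks at $x$.

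List the terms $h_{U,x,w_U'}$ and $h_{U,x,w_U''}$, in this order for each $U$ in turn, as $h_1,\ldots,h_N$. By \eqref{eq:law}, each identity $h_k=x$ holds in $\WW$. Put $f_0=x$, and let $f_k$ be the result of substituting $f_{k-1}$ for $x$ in $h_k$. Then $f_N=x$ holds in $\WW$. On the other hand, changing $g_x$ in an evaluation changes neither the pattern nor the homomorphism $w\mapsto\overline{w}$. So by Lemma \ref{lem:local}, the value of $f_N$ under an evaluation of pattern $U$ is $(\iota_x,g_x\overline{w_U'w_U''})$, which is the value of $f$. Thus $f=f_N$ holds in every $\bP(G,Q)$, and $f=x$ holds in $\WW$.

Now let $s=t$ be any identity of $\PP(\GG\cap\HH)$. By \eqref{eq:test}, $s$ and $t$ take $\DDD$-related values in every $\bP(G,Q)$. Apply Proposition \ref{prp:invert} to $t$ and put $s_j=u_j(\bx,s)$. Then $s=T(s_1,\ldots,s_\ell)$ holds in every $\bP(G,Q)$, and hence in $\WW$. Each identity $s_j=x_{i_j}$ holds in $\PP(\GG\cap\HH)$, and hence in $\WW$ by the case just treated. Therefore $s=t$ holds in $\WW$.
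\end{proof}

The lattice of group varieties is not distributive \cite{H67}, and it has the cardinality of the continuum \cite{Ols}. Each $\bP(G,Q)$ has the two-element chain as its maximal lattice image. As in the proof of Theorem \ref{thm:acc}, all lattices in $\PP(\GG)$ are therefore distributive. This gives:

\begin{corollary}
\label{cor:nondist}
The varieties of left-handed, strictly categorical skew lattices with distributive maximal lattice image form an Arguesian lattice that is not distributive and has the cardinality of the continuum.
\end{corollary}

\begin{example}
\label{ex:infinite}
\emph{A finite primitive skew lattice can generate a variety with infinitely many subvarieties.} Let $G=\mathrm{SL}(2,5)$, a perfect group with center $Z=\{\pm1\}$ and $G/Z\cong A_5$. Then $g^{30}\in Z$ for all $g\in G$, and $g^{30}=-1$ if $g$ has order $4$. For a nonempty subset $J$ of a group, let $Q_J$ be the matrix with two rows, named $0$ and $1$, and with entries $q_{0\gamma}=1$ and $q_{1\gamma}=\gamma$ for $\gamma\in J$. Put $\bS=\bP(G,Q_G)$.

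For $n\geq1$, let $\Omega=\{0,1\}^n$, and let $J_n\subseteq G^\Omega$ be the set of functions that depend on at most one coordinate. Evaluation at the points of $\Omega$ embeds $\bP(G^\Omega,Q_{J_n})$ in $\bS^\Omega$. The functions $\Omega\to Z$ whose values have product $1$ form a central subgroup $N_n$ of $G^\Omega$. Reduce the group coordinates and the matrix entries modulo $N_n$, keeping the index sets. This gives a homomorphic image $\bS_n\in\Var(\bS)$.

The set $J_n$ generates $G^\Omega$. To see this, call $Y\subseteq\Omega$ good if, for each $g\in G$, the subgroup $\langle J_n\rangle$ contains the function equal to $g$ on $Y$ and to $1$ elsewhere. Sets defined by fixing one coordinate are good. Since $G$ is perfect, taking commutators shows that an intersection of two good sets is good. So all singletons are good, as required.

As $J_n$ is closed under inverses, there are $\gamma_1,\ldots,\gamma_r\in J_n$ whose product $\varphi$ has order $4$ at one point of $\Omega$ and is $1$ elsewhere. Thus $\varphi^{30}\notin N_n$. In the notation of \eqref{eq:ck}, put $w=(c_1\cdots c_r)^{30}$, and consider the identity $h_{U,x,w}=x$.

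This identity fails in $\bS_n$. Place $x$ and $x'$ in rows $0$ and $1$, place $y_0$ in the column of the identity element, and place $y_k$ in column $\gamma_k$. Then $\overline{w}=\varphi^{30}N_n\neq1$.

The identity holds in $\bS_m$ for all $m>r+1$. An evaluation of pattern $U$ uses at most $r+1$ columns, and these are all independent of some one coordinate. So $\overline{w}$ is represented by a $Z$-valued function that takes each value an even number of times, and such a function lies in $N_m$.

Hence for each $n$ we have $\Var(\bS_m)\neq\Var(\bS_n)$ for all large $m$, and $\Var(\bS)$ has infinitely many subvarieties.
\end{example}

\section{Normal and conormal skew lattices}
\label{sec:join}

For an element $e$ of a skew lattice, the sets ${\downarrow}e=\{x\mid x\leq e\}$ and ${\uparrow}e=\{x\mid x\geq e\}$ are subalgebras. The skew lattice is \defn{normal} if every ${\downarrow}e$ is a lattice, and \defn{conormal} if every ${\uparrow}e$ is a lattice. It is \defn{order-closed} if, whenever $a\gD a'$ and $b\gD b'$,
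\begin{equation}
\label{eq:oc}
a\geq b\quad\&\quad a'\geq b\quad\&\quad a\geq b'\quad\Rightarrow\quad a'\geq b'\,.
\end{equation}
Each of these conditions defines a variety; see \cite[\S4]{KL}. Let $\mathcal{N}$ and $\mathcal{N}^*$ be the varieties of normal and conormal skew lattices. Kinyon and Leech observed that both consist of order-closed, strictly categorical algebras, and asked whether these two properties characterize $\mathcal{N}\lor\mathcal{N}^*$. We answer this with an explicit embedding.

\begin{lemma}
\label{lem:embed}
Let $\bS$ be left-handed, order-closed and strictly categorical. Suppose that $\bS$ has a greatest $\DDD$-class $A$ and a least $\DDD$-class $B$, and choose $e\in A$ and $z\in B$. Then the maps
\[
\tau(x)=e\land x\,,\qquad\zeta(x)=x\lor z\,,\qquad\delta(x)=(e\lor x)\land z
\]
together give an embedding of $\bS$ in ${\downarrow}e\times{\uparrow}z\times B$.
\end{lemma}
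\begin{proof}
We use \eqref{eq:lh} throughout. The three maps take values in the stated subalgebras, and $\tau(x)\gD x\gD\zeta(x)$. By left-handedness, $\tau$ preserves $\land$ and $\zeta$ preserves $\lor$. In particular both preserve $\leq$.

The elements $\tau(x\lor y)$ and $\tau(x)\lor\tau(y)$ are $\DDD$-related, and both lie between $\tau(y)$ and $e$. They are equal by \eqref{eq:strict}. Similarly, $\zeta(x\land y)$ and $\zeta(x)\land\zeta(y)$ are $\DDD$-related and lie between $z$ and $\zeta(x)$, so they are equal. Thus $\tau$ and $\zeta$ are homomorphisms.

Next we show that $x\geq y$ implies $\delta(x)=\delta(y)$. The elements $a=e\lor x$ and $a'=e\lor y$ of $A$ both lie above $y$, and hence above $y\land z\in B$. Also $a\geq a\land z\in B$. By \eqref{eq:oc}, $a'\geq a\land z$. Therefore
\[
\delta(x)=a\land z=a'\land a\land z=a'\land z=\delta(y)\,.
\]
For arbitrary $x$ and $y$, it follows that
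\[
\delta(x\land y)=\delta(x)=\delta(x)\land\delta(y)
\qquad\text{and}\qquad
\delta(x\lor y)=\delta(y)=\delta(x)\lor\delta(y)\,.
\]
So $\delta$ is a homomorphism.

Finally, since $e\lor x\geq\delta(x)$ and $z\lor\delta(x)=\delta(x)$, we have
\[
e\lor x=e\lor x\lor z\lor\delta(x)=e\lor\zeta(x)\lor\delta(x)\,.
\]
Since $(e\lor x)\land e=e\lor x$, absorption gives
\[
x=(e\lor x)\land e\land x=\bigl(e\lor\zeta(x)\lor\delta(x)\bigr)\land\tau(x)\,.
\]
Thus $x$ is determined by its three images.
\end{proof}

\begin{theorem}
\label{thm:join}
Every variety $\VV$ of order-closed, strictly categorical skew lattices satisfies
\[
\VV=(\VV\cap\mathcal{N})\lor(\VV\cap\mathcal{N}^*)\,.
\]
In particular, $\mathcal{N}\lor\mathcal{N}^*$ is the variety of all order-closed, strictly categorical skew lattices.
\end{theorem}
\begin{proof}
It suffices to show that each finitely generated $\bS\in\VV$ lies in the join. By the Second Decomposition Theorem, we may assume that $\bS$ is left-handed or right-handed. Reversing both operations exchanges these cases and preserves $\leq$ and $\DDD$, so we treat the left-handed one.

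The join and the meet of the generators lie in a greatest and a least $\DDD$-class, so Lemma \ref{lem:embed} applies. The three factors are subalgebras of $\bS$, and so they belong to $\VV$. By \eqref{eq:strict}, an interval $\{x\mid a\geq x\geq b\}$ meets each $\DDD$-class at most once, and hence is a lattice. It follows that ${\downarrow}e$ is conormal and ${\uparrow}z$ is normal, as noted in \cite[Theorem 4.2]{KL}. The rectangular algebra $B$ is also normal. Therefore $\bS\in(\VV\cap\mathcal{N})\lor(\VV\cap\mathcal{N}^*)$.
\end{proof}

Theorem \ref{thm:arguesian} and Corollary \ref{cor:nondist} settle modularity and distributivity for the whole lattice of varieties. They leave open where distributivity first fails.

\begin{problem}
Which varieties of skew lattices have a distributive lattice of subvarieties?
\end{problem}

\end{document}
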